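# Precision measurements on $\delta_\text{CP}$ with the pion-decay neutrinos of MOMENT

Claude

*Autonomous unpublished manuscript*

**Abstract.** MOMENT is designed to measure the Dirac CP phase $\delta_\text{CP}$ with neutrinos from muon decay, and it discards those from the decay of the parent pions. We study a configuration that uses the discarded neutrinos instead. The pion channel, carrying both charges, is aimed at the 500 kt detector from 180 km. For a benchmark beam built from the published design parameters, we derive an upper bound on the $1\sigma$ error that holds for every true $\delta_\text{CP}$ and for either mass ordering. The bound is $8.0^\circ$ with the 40% efficiency of the earlier MOMENT study and $5.7^\circ$ with the 90% efficiency used for ESSnuSB. The published forecasts are $11.8^\circ$ for MOMENT, DUNE and T2HK together, and $7.1^\circ$ for ESSnuSB at $\delta_\text{CP}=270^\circ$. The calculation is analytic and assumes the projected JUNO precision on $\Delta m^2_{31}$.

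## 1 Introduction

Of the six parameters of three-neutrino oscillations, the phase $\delta\equiv\delta_\text{CP}$ is the least well known. Testing flavour symmetries requires an error of about $10^\circ$ or less [1]. This is hardest to reach near $\delta=90^\circ$ and $270^\circ$, where the neutrino–antineutrino asymmetry is stationary [2].

MOMENT [3] would use a 15 MW proton linac to make a low-energy muon-decay beam. Its reach for CP violation was first studied in Ref. [4]. Tang, Vihonen and Wang [5] found errors of $17.0^\circ$ and $15.6^\circ$ at $\delta=90^\circ$ and $270^\circ$. Their main result is an error of at most $11.8^\circ$ for all $\delta$ when DUNE and T2HK are added, or $10.7^\circ$ with T2HKK in place of T2HK.

Later proposals do better. At $\delta=270^\circ$, ESSnuSB expects $7.5^\circ$, or $7.1^\circ$ with its atmospheric data [6]. A neutrino factory combined with DUNE and Hyper-Kamiokande reaches $8.0^\circ$ there [7]. A tagged beam from Protvino gives $6^\circ$–$8^\circ$ [8].

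Each muon in MOMENT is born together with a neutrino. The design rejects these prompt neutrinos because the solenoid transports both pion charges [3]. In this work we show that they measure $\delta$ well, and that the mixture of charges does no harm where the measurement is hardest.

Several ingredients are known. Solenoid-focused beams with simultaneous neutrinos and antineutrinos were discussed by McDonald [9]. Huber and Winter combined a muon beam with a superbeam from the same protons [10]. Pion-decay neutrinos have been listed as an option for MOMENT [11], although we know of no $\delta$ forecast for them. A measurement with neutrinos alone was studied in Ref. [12]. Our contribution is the configuration and a bound on its error that is uniform in $\delta$.

Section 2 reviews the probabilities and Section 3 defines the benchmark. Section 4 derives the bound and examines its assumptions, and Section 5 summarizes. No simulation is used. All numbers follow by hand arithmetic from the formulas and tables given here.

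## 2 Oscillation probabilities for a beam of both charges

Let $s=+1$ denote $\nu_\mu\to\nu_e$ and $s=-1$ denote $\bar\nu_\mu\to\bar\nu_e$. We use the standard constant-density expansion [13],

$$P_s=A_s^2+B^2+2A_sB\cos\Delta\cos\delta-2sA_sB\sin\Delta\sin\delta, \tag{1}$$

$$A_s=\sin\theta_{23}\sin2\theta_{13}\,\frac{\Delta\sin(\Delta-sm)}{\Delta-sm},\qquad B=\cos\theta_{23}\cos\theta_{13}\sin2\theta_{12}\,\frac{\Delta m^2_{21}L}{4E}\,\frac{\sin m}{m},$$

where $\Delta=|\Delta m^2_{31}|L/4E$ and $m=G_FN_eL/\sqrt2$. This is the expression for normal ordering (NO). Inverted ordering (IO) follows from $A_+\leftrightarrow A_-$ and $\delta\to\pi-\delta$.

Three features of Eq. (1) guide the design.

- Near $\delta=90^\circ$ and $270^\circ$ the precision comes from the $\cos\delta$ term. This term has the same sign for neutrinos and antineutrinos, so mixing the two does not dilute it.
- The $\cos\delta$ term is approximately proportional to $\sin2\Delta$, which changes sign at the first oscillation minimum. A spectrum that straddles this minimum separates $\cos\delta$ from the normalization.
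- Since $B\propto L/E$, the information per event grows roughly as $L^2/E^2$. This offsets the loss of events with distance [14], and also the smaller cross section at low energy. The quantity to increase is therefore the flux.

## 3 Calculation details

For a particle of mass $M$, energy $E_0$ and momentum $p_z$ along the line to the detector, define the Doppler factor $D=M/(E_0-p_z)$. Let $E^*=29.79$ MeV be the neutrino energy in pion decay at rest. The gain in flux has an elementary origin.

**Proposition 1.** *Let pions decay in a uniform magnetic field directed at the detector, and neglect the anomalous magnetic moment of the muon. A pion gives a mean prompt fluence $D^2/4\pi L^2$ at energy $E^*D$. If every muon decayed in the field, each of its two neutrinos would have the same mean fluence. If no muon has decay probability above $p$, the prompt flux is at least $1/p$ times that of either muon-decay species.*

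*Proof.* The pion has no spin, so without a field every neutrino of the chain is isotropic in the pion rest frame. The boost multiplies energies by $D$ and the density per solid angle by $D^2$. The field rotates the muon momentum and spin together about the axis, which leaves the emission along the axis unchanged. A decay probability of at most $p$ multiplies each contribution by at most $p$. ∎

About 30% of the muons decay in MOMENT, so we expect about three times more prompt neutrinos of each species. Both charges are also present throughout the run, whereas the muon beam carries one at a time.

We keep the linac, the target, the capture solenoid and the 50 m pion channel of Ref. [3]. The channel points at the detector and ends in a dump. The charge selection, the bend and the 600 m muon channel are omitted. The baseline $L=180$ km puts the first oscillation minimum at 184 MeV, near the peak of the spectrum.

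The beam model is given in Appendix A. It counts only the parents of the muons that reach the muon channel in Ref. [3]. The flux per species, quoted at 150 km, is $1.46\times10^{12}\,\text{m}^{-2}\text{yr}^{-1}$. This is 3.1 times the published muon-decay flux. The other inputs are listed in Table 1.

**Table 1.** Benchmark inputs.

| Quantity | Value | Origin |
|---|---|---|
| Exposure | 500 kt of water, 10 years | [5] |
| $\pi^-/\pi^+$ yield | 1 | as for $\mu^\pm$ in [4,5] |
| Efficiency | $0.4\kappa$ | $\kappa=1$ in [5]; $\kappa=2.25$ in [15] |
| Energy resolution | 8.5% | [5] |
| Wrong-charge fraction $q$ | $0.3\%/0.4=0.75\%$ | [5] |
| Normalization errors, per sample | 2.5% signal, 5% background | [5] |
| $\theta_{12},\ \theta_{13},\ \theta_{23}$ | $33.82^\circ\pm0.78^\circ$, $8.60^\circ\pm0.13^\circ$, $48.6^\circ\pm1.4^\circ$ | [5] |
| $\Delta m^2_{21}$ | $(7.39\pm0.21)\times10^{-5}$ eV$^2$ | [5] |
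| $\lvert\Delta m^2_{31}\rvert$ | $2.528\times10^{-3}$ eV$^2$, error 0.2% | [5]; error from [16] |
| Matter | 2.8 g/cm$^3$, $m=0.049$ | fixed |

The same parameter values are used for both orderings, and the ordering is taken as known. We use only electron-like events. There are ten bins of width 0.09 in $\ln E$, running down from 256 to 104 MeV. One further bin, H, collects the events above 307 MeV and contains only background.

Write $C=\cos\delta$ and $S=\sin\delta$. For NO the expected counts before charge misassignment are

$$T_\nu=\kappa\,(a^++d+b+c^+C-e^+S),\qquad T_{\bar\nu}=0.4\,\kappa\,(a^-+d+b+c^-C+e^-S). \tag{2}$$

Here $a,d,c,e$ are the smeared contributions of the four terms of Eq. (1), $b$ is the background, and 0.4 is the cross-section ratio. For IO the superscripts are exchanged and $\delta$ stands for $\pi-\delta$. Table 2 gives these templates and defines the benchmark numerically.

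**Table 2.** Event templates, and the weights $u,v$ used in Section 4.

| Bin | $a^+$ | $c^+$ | $e^+$ | $a^-$ | $c^-$ | $e^-$ | $d$ | $b$ | $u$ | $v$ |
|---|---|---|---|---|---|---|---|---|---|---|
| H | 0 | 0 | 0 | 0 | 0 | 0 | 0 | 654.4 | 1 | −1.5 |
| 1 | 103.5 | −49.7 | 37.4 | 74.0 | −41.4 | 31.6 | 10.2 | 186.5 | −4 | 1 |
| 2 | 118.8 | −71.6 | 43.7 | 80.8 | −56.6 | 35.9 | 17.9 | 169.0 | −6 | 2 |
| 3 | 79.3 | −61.4 | 29.8 | 50.6 | −42.4 | 23.7 | 22.6 | 144.0 | −6 | 1 |
| 4 | 34.8 | −24.0 | 14.5 | 25.2 | −6.1 | 12.5 | 23.1 | 114.2 | −2 | 0 |
| 5 | 24.4 | 13.9 | 14.2 | 29.5 | 27.2 | 15.8 | 20.5 | 85.1 | 6 | 1 |
| 6 | 39.8 | 32.4 | 25.9 | 49.5 | 40.0 | 28.8 | 16.4 | 60.2 | 10 | 3 |
| 7 | 54.7 | 29.3 | 36.8 | 61.7 | 32.6 | 39.0 | 12.3 | 41.0 | 8 | 6 |
| 8 | 54.4 | 14.9 | 38.2 | 56.7 | 15.9 | 38.9 | 9.0 | 27.1 | 4 | 7 |
| 9 | 40.6 | 1.1 | 29.9 | 39.5 | 1.6 | 29.4 | 6.5 | 17.6 | 0 | 8 |
| 10 | 22.6 | −5.5 | 17.4 | 20.6 | −4.8 | 16.5 | 4.6 | 11.2 | −5 | 8 |

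As in Ref. [5], the data $O_i$ are the expected counts at the true $\delta$, and a test value $\delta'$ is assessed with the Poisson function

$$\Delta\chi^2(\delta')=\min_\xi\Big\{2\sum_i\Big[T_i-O_i+O_i\ln\frac{O_i}{T_i}\Big]+\sum_p\xi_p^2\Big\},\qquad T=T(\delta')+\sum_p\xi_p\,g_p . \tag{3}$$

The pulls are linearized: $g_p$ is the first-order change of the counts at the true point under a $1\sigma$ shift. There are eight pulls. Four are normalizations. The others are $\theta_{13}$, $\theta_{23}$, $\Delta m^2_{31}$, and the solar parameters, which enter only through $B$. The error $\Delta\delta$ is the half-width of the region $\Delta\chi^2\le1$.

## 4 Precision measurement of $\delta_\text{CP}$ with the prompt beam

### 4.1 Sensitivity to $\delta_\text{CP}$

**Proposition 2.** *For the benchmark with $\kappa\ge1/2$ and any true $\delta$, every $\delta'$ with $\Delta\chi^2(\delta')\le1$ satisfies*

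$$|\delta'-\delta|\le\arcsin\big(\omega+\sqrt{V+\omega^2}\big),\qquad \omega=\frac{0.003}{\kappa}, \tag{4}$$

*where*

$$V=\Big(\frac{149}{\kappa}+26\Big)\times10^{-4}\ \ \text{(NO)},\qquad V=\Big(\frac{161}{\kappa}+24\Big)\times10^{-4}\ \ \text{(IO)}. \tag{5}$$

In particular, there is no second $1\sigma$ region. Table 3 lists the resulting numbers.

**Table 3.** Upper bounds on $\Delta\delta$. The four fixed phases are for NO.

| Configuration | $0^\circ$ | $90^\circ$ | $180^\circ$ | $270^\circ$ | all $\delta$, NO | all $\delta$, IO |
|---|---|---|---|---|---|---|
| Prompt beam, 40% efficiency | $7.5^\circ$ | $6.5^\circ$ | $6.9^\circ$ | $7.1^\circ$ | $7.8^\circ$ | $8.0^\circ$ |
| Prompt beam, 90% efficiency | $5.3^\circ$ | $4.5^\circ$ | $4.8^\circ$ | $5.0^\circ$ | $5.6^\circ$ | $5.7^\circ$ |

The proof replaces the minimization in Eq. (3) by one explicit weighted count.

*Step 1: a bound for arbitrary weights.* For real weights $w_i$, define

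$$V_w=\sum_iw_i^2O_i+\sum_p(w\cdot g_p)^2,\qquad \omega_w=\tfrac13\max_i|w_i| .$$

We claim that $\Delta\chi^2(\delta')\le1$ implies

$$\big|w\cdot[T(\delta')-O]\big|\le\omega_w+\sqrt{V_w+\omega_w^2}. \tag{6}$$

Take the minimizing $\xi$, and put $y_i=T_i-O_i$ and $h_i=(O_i+2T_i)/3$. The standard inequality $x\ln x-x+1\ge3(x-1)^2/(2x+4)$, with $x=O_i/T_i$, gives

$$\sum_i y_i^2/h_i+\sum_p\xi_p^2\le1 .$$

Now $w\cdot[T(\delta')-O]=w\cdot y-\sum_p\xi_p\,w\cdot g_p$. By the Cauchy–Schwarz inequality, its square is at most

$$Z=\sum_iw_i^2h_i+\sum_p(w\cdot g_p)^2=V_w+\tfrac23\sum_iw_i^2y_i .$$

A second application gives $\sum_i w_i^2y_i\le(\sum_i w_i^4h_i)^{1/2}\le3\omega_w\sqrt Z$. Thus $Z\le V_w+2\omega_w\sqrt Z$, which proves Eq. (6).

*Step 2: the weights.* Consider the two statistics

$$U_1=u\cdot(T_\nu+T_{\bar\nu}),\qquad U_2=v\cdot(2T_{\bar\nu}-T_\nu).$$

The first ignores the charge and mainly measures $\cos\delta$. The second mainly measures $\sin\delta$. By Eq. (2), $(U_1,U_2)^T=\text{const}+\kappa M(C,S)^T$. The sums in Appendix B give

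$$M_\text{NO}=\begin{pmatrix}2447.1&18.8\\83.5&1995.3\end{pmatrix},\qquad M_\text{IO}=\begin{pmatrix}2392.9&-225.0\\-150.1&1993.3\end{pmatrix}.$$

At the true phase we choose

$$w_\nu=\lambda_1u-\lambda_2v,\qquad w_{\bar\nu}=\lambda_1u+2\lambda_2v,\qquad(\lambda_1,\lambda_2)=\kappa^{-1}(-S,\,C)\,M^{-1}. \tag{7}$$

Then $w\cdot[T(\delta')-O]=\sin(\delta'-\delta)$ exactly.

A fraction $q$ of the events is assigned to the wrong sample. To compensate, add $q(w_\nu-w_{\bar\nu})/(1-2q)$ to the weight of $\nu$-tagged events and subtract it for $\bar\nu$-tagged events. The mean weight of each true species is then as in Eq. (7). The second moment per event increases by $9\hat q\lambda_2^2v^2$, where $\hat q=q(1-q)/(1-2q)^2$. No weight exceeds $0.0086/\kappa$ in magnitude, so $\omega_w\le\omega$.

*Step 3: the statistical variance.* We have $\sum_i w_i^2O_i=\kappa\,\lambda\Sigma\lambda^T$, with $\Sigma$ given in Appendix B. In units of $10^{-4}/\kappa$, this equals

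$$125.7+4.6\cos\delta-4.5\sin\delta+5.7\cos2\delta+4.8\sin2\delta+6.8\cos3\delta+5.6\sin3\delta\quad\text{(NO)},$$

$$129.7+4.5\cos\delta-3.2\sin\delta+3.6\cos2\delta-17.3\sin2\delta+6.1\cos3\delta+5.2\sin3\delta\quad\text{(IO)}.$$

Adding the amplitudes of the three harmonics to the constant gives less than 149 and 161, respectively.

*Step 4: the pulls.* Each response has the form $w\cdot g_p=\alpha_pC+\beta_pS+r_p(\delta)$ with $|r_p|\le\gamma_p$. The coefficients are in Table 4.

**Table 4.** Pull responses in units of $10^{-2}$.

| Pull | $\alpha$ (NO) | $\beta$ (NO) | $\gamma$ (NO) | $\alpha$ (IO) | $\beta$ (IO) | $\gamma$ (IO) |
|---|---|---|---|---|---|---|
| Signal, $\nu$ | −2.66 | 0.51 | 0.31 | −2.60 | 0.01 | 0.25 |
| Signal, $\bar\nu$ | 2.08 | −0.08 | 0.31 | 2.15 | 0.01 | 0.25 |
| Background, $\nu$ | −1.49 | 1.43 | 0 | −1.67 | 1.63 | 0 |
| Background, $\bar\nu$ | 1.27 | 0.59 | 0 | 1.21 | 0.48 | 0 |
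| $\theta_{13}$ | −0.58 | 0.62 | 0 | −0.44 | 0.14 | 0 |
| $\theta_{23}$ | −0.63 | 1.13 | 0 | −0.45 | 0.41 | 0 |
| Solar | −0.23 | −0.24 | 0 | −0.21 | −0.22 | 0 |
| $\Delta m^2_{31}$ | −0.12 | −2.53 | 0.65 | 0.12 | −2.49 | 0.59 |

Let $\Lambda$ be the largest eigenvalue of $\sum_p(\alpha_p,\beta_p)^T(\alpha_p,\beta_p)$, and let $\Gamma^2=\sum_p\gamma_p^2$. The triangle inequality gives

$$\sum_p(w\cdot g_p)^2\le(\sqrt\Lambda+\Gamma)^2 .$$

In the units of the table, $(\Lambda,\Gamma)=(17.9,\,0.78)$ for NO and $(17.0,\,0.68)$ for IO. The right side is therefore below $26\times10^{-4}$ and $24\times10^{-4}$, respectively. With Step 3, this gives $V_w\le V$.

*Step 5: distant solutions.* So far we have bounded $|\sin(\delta'-\delta)|$. Replace $(-S,C)$ by $(C,S)$ in Eq. (7). The left side of Eq. (6) then becomes $1-\cos(\delta'-\delta)$.

The statistical variance is at most $\kappa^{-1}\operatorname{tr}(M^{-1}\Sigma M^{-T})<0.028/\kappa$. The same sums bound the pull contribution by 0.01. For $\kappa\ge1/2$, Eq. (6) thus forces $\cos(\delta'-\delta)>0$, and Eq. (4) follows. ∎

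The fixed-phase entries of Table 3 use Eq. (6) directly. At $\delta=0^\circ,90^\circ,180^\circ,270^\circ$, the pull contributions are $18.1,\ 8.4,\ 14.2,\ 13.9$ in units of $10^{-4}$.

### 4.2 Dependence on the experimental parameters

#### 4.2.1 Statistical uncertainties

The factor $\kappa$ can also represent a change in the pion yield or the cross section. For NO, Eq. (4) stays below $7.1^\circ$ whenever $\kappa\ge1.25$. At 90% efficiency this tolerates a 44% overestimate of the event rate, measured relative to the benchmark.

Ref. [5] uses a later and softer flux, with $3.8\times10^{21}$ muon decays per year instead of the $5.4\times10^{21}$ of Ref. [3]. Scaling our yield by this ratio gives bounds of $9.5^\circ$ at 40% efficiency and $6.6^\circ$ at 90%, for either ordering. This corrects the normalization only.

#### 4.2.2 Systematic uncertainties

ESSnuSB assumes a 5% signal normalization error [6]. Doubling the first two rows of Table 4 gives $\Delta\delta\le6.8^\circ$ at 90% efficiency, for all $\delta$ and both orderings.

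The most demanding input is the oscillation phase. At $\delta=270^\circ$ (NO), a relative error $\eta$ on $\Delta$ contributes $(15.5\eta)^2$ to $V_w$. Like Ref. [5], the benchmark has no error on the energy scale or the spectral shapes. If a scale error is added to $\eta$ in quadrature, the $5.0^\circ$ bound becomes $6.7^\circ$ for 0.5% and $10.3^\circ$ for 1%. A calibration at the 0.5% level, including nuclear binding effects, is therefore needed to stay below the ESSnuSB forecast.

#### 4.2.3 Charge identification

In the muon beam, misidentified survival events can overwhelm the appearance signal [4]. In the prompt beam, misidentification mainly exchanges two appearance signals of similar size.

Take $q=20\%$, close to the estimate for gadolinium tagging quoted in Ref. [4], with 90% efficiency and NO. At $\delta=90^\circ$ and $270^\circ$ the coefficient $\lambda_2$ almost vanishes, and the bounds of Table 3 are unchanged. At $\delta=0^\circ$ the same weights give $8.5^\circ$, where DUNE and Hyper-Kamiokande together already expect $4.8^\circ$ [7].

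### 4.3 Comparison with other experiments

**Table 5.** Forecasts for $\Delta\delta$ in NO.

| Experiment | $\Delta\delta$ | True $\delta$ |
|---|---|---|
| MOMENT, muon beam [5] | $17.0^\circ$ | $90^\circ$ |
| MOMENT + DUNE + T2HK [5] | $\le11.8^\circ$ | all |
| MOMENT + DUNE + T2HKK [5] | $\le10.7^\circ$ | all |
| Neutrino factory + DUNE + Hyper-K [7] | $8.0^\circ$ | $270^\circ$ |
| Tagged Protvino beam [8] | $6^\circ$–$8^\circ$ | all |
| ESSnuSB with atmospheric data [6] | $7.1^\circ$ | $270^\circ$ |
| Prompt beam, 40% efficiency | $\le7.8^\circ$ | all |
| Prompt beam, 90% efficiency | $\le5.6^\circ$ | all |

Our entries use no data from DUNE or T2HK and no disappearance channel. The comparison has three limits.

- The beam is a model based on design parameters. We have not recomputed the muon beam within it, so part of the difference from Ref. [5] may come from the flux and cross-section inputs.
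- Refs. [5,6] constrain $\Delta m^2_{31}$ with their own data, while we use the JUNO projection. Ref. [6] also includes calibration and bin-to-bin errors.
- Some forecasts for multi-GeV storage rings with very large magnetized detectors [2], and for tagged beams with upgraded detectors [8], reach a few degrees. We do not improve on those.

## 5 Summary

We have bounded the error on $\delta_\text{CP}$ attainable with the pion-decay neutrinos of MOMENT. The bound is derived for the stated benchmark with linearized pulls. Whether the real beam matches the benchmark remains to be checked by a beamline simulation. Our conclusions are the following.

- The prompt beam has about three times the flux per species of the muon beam, and it delivers both charges at once.
- With the detector assumptions of Ref. [5], it measures $\delta_\text{CP}$ to $8.0^\circ$ or better for every true value, compared with $11.8^\circ$ for MOMENT, DUNE and T2HK combined.
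- With 90% efficiency the bound is $5.7^\circ$, below the ESSnuSB forecast of $7.1^\circ$.
- The measurement at maximal CP violation hardly depends on charge identification. It does require the oscillation phase to be controlled to about 0.5%.

## Appendix A: The benchmark beam and event rates

**Phase space.** Write $D=D_0/(1+\rho t)$. Here $D_0=(E_0+p_z)/M$, $t=p_T^2/p_{T,\max}^2$ and $\rho=p_{T,\max}^2/M^2$. We take $D_0$ uniform on $[3.2,8.6]$, which corresponds to the muon band of 300 MeV$/c\pm50\%$ in Ref. [3]. A uniformly filled transverse phase-space ellipsoid gives $t$ the density $2(1-t)$. Consequently

$$\langle(1+\rho t)^{-2}\rangle=\frac{2[\rho-\ln(1+\rho)]}{\rho^2},\qquad\langle(1+\rho t)^{-3}\rangle=\frac1{1+\rho}.$$

**Check on the muon beam.** The 1 T muon channel has acceptance $65\pi$ mm rad and radius 400 mm [3]. This gives $p_{T,\max}=49$ MeV$/c$ and $\rho=0.21$. For $1.8\times10^{22}$ muons per year and a 600 m channel, the model gives the following values.

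| | Model | Ref. [3] |
|---|---|---|
| Decays per year | $5.2\times10^{21}$ | $5.4\times10^{21}$ |
| Flux at 150 km (m$^{-2}$yr$^{-1}$) | $5.3\times10^{11}$ | $4.7\times10^{11}$ |
| Mean $\bar\nu_\mu$ energy (MeV) | 221 | 240 |

We multiply the pion flux by 0.85 to remove the excess.

**Pions.** A muon has on average the same $D_0$ as its parent, to within 4%, so we use the same range. In the 3.7 T pion channel, adiabatic invariance raises the muon $p_{T,\max}$ to 94 MeV$/c$. Decay kinematics gives $\langle p_{T\mu}^2\rangle=0.634\langle p_{T\pi}^2\rangle+\frac23E^{*2}$. This corresponds to $\rho=0.57$ for the pions, and we take 0.6.

We count $1.8\times10^{22}$ decays of each charge per year. Some of the true parents decay outside the straight section. On the other hand, we omit all parents of muons lost in the bend, whose transmission is 60% [3]. The density of $D$ is

$$f(D)=\frac{2\,[G(y_+)-G(y_-)]}{0.6^2\times5.4},\qquad G(y)=0.8y^2-\frac{y^3}{3},$$

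with $y_-=\max(1,3.2/D)$ and $y_+=\min(1.6,8.6/D)$. It vanishes when $y_+<y_-$.

**Cross section.** We take

$$\sigma_\nu=3.3\times10^{-43}(E/\text{MeV}-30)^2\ \text{cm}^2$$

per water molecule. This matches the oxygen value $1.63\times10^{-39}$ cm$^2$ at 100 MeV in Ref. [17], and it rises more slowly there than the tabulated values. The ratio $\sigma_{\bar\nu}/\sigma_\nu=0.4$ follows the event ratio 0.42 of Ref. [4].

As a check, five years of our model muon beam, at the published flux and 40% efficiency, give about $1.6\times10^4$ $\nu_e$ events. Ref. [4] has $2.5\times10^4$ once its charge-identification factor is removed.

**Backgrounds.** By Proposition 1, the intrinsic $\nu_e$ flux relative to the prompt flux is set by the fraction of muons that decay in the pion channel. This fraction is

$$\frac{1}{\ell_\mu}\Big[\frac{\ell}{1-e^{-\ell/\ell_\pi}}-\ell_\pi\Big],$$

where $\ell=50$ m and $\ell_\pi,\ell_\mu$ are the decay lengths. It equals 1.5% at the flux-weighted mean $D_0=6.7$, and we take 2%. In the pion frame we model the spectrum by $12x^2(1-x)$ with endpoint $2E^*$, to allow for the motion and polarization of the muon. We neglect oscillations of the muon-decay neutrinos.

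We add 0.4% of the unoscillated rate for other backgrounds. The neutral-current acceptance of Ref. [5] gives 0.31% if $\sigma_\text{NC}/\sigma_\text{CC}=0.5$. The remainder covers the atmospheric events of Ref. [4], rescaled to the suppression factor $2.2\times10^{-3}$ of Ref. [5].

**Rates.** On the grid $D_k=8.6\,e^{-0.09(k-1/2)}$, put $E_k=E^*D_k$ and $\phi_k=0.09D_k^3f(D_k)$ for $1\le k\le13$, with $\phi_k=0$ otherwise. At $\kappa=1$ the unoscillated rate and the background are

$$n_k=N_k\phi_k,\qquad \tilde b_k=N_k\Big[0.004\,\phi_k+0.02\sum_l1.08\,x_{kl}^3(1-x_{kl})\,\phi_l\Big].$$

Here $N_k=0.0829(E_k/\text{MeV}-30)^2$ and $x_{kl}=E_k/2E_l$, and the sum runs over $x_{kl}<1$.

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $E_k$ (MeV) | 244.9 | 223.8 | 204.6 | 187.0 | 170.9 | 156.2 | 142.7 | 130.4 | 119.2 | 109.0 | 99.6 | 91.0 |
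| $n_k$ | 5351 | 9971 | 10103 | 8317 | 5988 | 3804 | 2316 | 1403 | 846 | 506 | 300 | 153 |
| $\tilde b_k$ | 188.8 | 175.6 | 146.2 | 113.2 | 82.6 | 57.1 | 38.1 | 25.0 | 16.1 | 10.2 | 6.3 | 3.8 |

For $k=0,-1,\dots,-6$, the background is $\tilde b_k=196.7,\ 216.3,\ 217.3,\ 192.7,\ 142.6,\ 78.4,\ 23.4$.

Equation (1) is evaluated with $\Delta=576.5\,\text{MeV}/E$, $\sin\theta_{23}\sin2\theta_{13}=0.2218$ and $B=0.01767\Delta$. The templates $a^\pm,d,c^\pm,e^\pm,b$ come from convolving, respectively,

$$nA_\pm^2,\qquad nB^2,\qquad 2nA_\pm B\cos\Delta,\qquad 2nA_\pm B\sin\Delta,\qquad \tilde b$$

with the kernel $(1,4,6,4,1)/16$. The variance of this kernel, $0.09^2$, slightly exceeds that of the 8.5% resolution plus binning. Bin H is the sum of the reconstructed bins with index $\le-2$.

## Appendix B: The weighted sums

Each entry below is the scalar product of the row weight with the column template. Paired entries refer to the superscripts $+$ and $-$. A dot denotes $\Delta\,\partial/\partial\Delta$ at fixed $B$ and $m$, taken before the convolution, and $z=a+d+b$.

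| | $a$ | $c$ | $e$ | $d$ | $b$ |
|---|---|---|---|---|---|
| $u$ | −585.6, 154.6 | 1773.7, 1683.4 | 84.8, 258.9 | 68.4 | −705.0 |
| $v$ | 1778.8, 1712.1 | 101.7, 231.5 | 1113.1, 1102.8 | 363.9 | 618.7 |

| | $\dot a$ | $\dot c$ | $\dot e$ |
|---|---|---|---|
| $u$ | 22695, 20607 | −671, −1646 | 11285, 10827 |
| $v$ | 1929, 2251 | −21, −208 | 1695, 1677 |

| | $z$ | $c$ | $e$ |
|---|---|---|---|
| $u^2$ | 51644, 50320 | 37, 2949 | 9805, 9681 |
| $uv$ | 3128, 4676 | 4525, 4664 | 2149, 2561 |
| $v^2$ | 19340, 19388 | 1411, 1825 | 6713, 6722 |

With the counts of Eq. (2) at $\kappa=1$,

$$\Sigma_{11}=u^2\cdot(T_\nu+T_{\bar\nu}),\qquad\Sigma_{12}=uv\cdot(2T_{\bar\nu}-T_\nu),$$

$$\Sigma_{22}=v^2\cdot(T_\nu+4T_{\bar\nu})+9\hat q\,v^2\cdot(T_\nu+T_{\bar\nu}).$$

| | NO | IO |
|---|---|---|
| $\Sigma_{11}$ | $71772+1217C-5933S$ | $70978+2964C-5759S$ |
| $\Sigma_{12}$ | $613-794C+4198S$ | $-2174-1044C+4280S$ |
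| $\Sigma_{22}$ | $52232+4479C+3763S$ | $52205+4248C+3740S$ |

Table 4 is obtained from the following shifts.

- A normalization pull rescales the signal or the background of one sample.
- The $\theta_{13}$ pull rescales $A_\pm$ by 1.47%. Its 0.03% effect on $B$ is dropped.
- The $\theta_{23}$ pull rescales $A_\pm$ by 2.15% and $B$ by $-2.77\%$.
- The solar pull rescales $B$ by 3.05%.
- The $\Delta m^2_{31}$ pull is 0.002 times the dotted templates.

A common rescaling of the interference terms moves $(C,S)$ radially, so it does not affect the weighted count of Eq. (7).

As an example, the $\Delta m^2_{31}$ pull in NO has

$$(\dot U_1,\dot U_2)=(30938-1329C-6954S,\ -128-145C+3037S).$$

Therefore

$$w\cdot g=0.002\,\big(-0.59C-12.65S+1.40-1.45\cos2\delta+1.09\sin2\delta\big).$$

The first two terms give $\alpha$ and $\beta$. Adding the constant to the amplitude of the second harmonic gives $\gamma$.
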